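\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}
\title{\Large No constant-factor approximation for the sum of radii problem in evolving metrics, and an algorithm for fixed clusterings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many data sets that one wants to cluster change over time. In \textsc{Dynamic Sum-Radii Clustering} we are given $n$ clients, a set of facilities, and a metric on them for each of $T$ time steps. In every step we assign the clients to facilities and pay the opening cost and the radius of each cluster. We also pay a cost $g$ whenever a client changes its facility. Blanchard and Schabanel introduced the problem and gave an $O(\log n)$-approximation. It has remained open whether a constant ratio is possible, as it is for a single time step and for the variant with the sum of distances.

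We answer this question negatively: the problem is $\mathsf{NP}$-hard to approximate within any constant factor. This holds even if all opening costs are zero and each metric has only one non-zero distance.

Then we show that the difficulty disappears when changes are forbidden. For $g=\infty$ we give the first constant-factor approximation, and for arbitrary $g$ we obtain a ratio of $O(\log T)$. Both algorithms turn a fractional cover into a laminar one whose total diameter is only a constant factor larger, in all metrics simultaneously.
\end{abstract}

\section{Introduction.}

Clustering is a standard way to find the groups in a network. In a social or transportation network the distances change over time, and clustering each snapshot separately can give groups that differ completely from one step to the next. Eisenstat, Mathieu, and Schabanel~\cite{EMS} therefore proposed to charge a fixed cost each time a client changes its facility. They studied facility location in this model, where each client pays the distance to its facility, and obtained a logarithmic approximation ratio. For opening costs that are paid per time step, An, Norouzi-Fard, and Svensson~\cite{ANS} improved the ratio to $14$.

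Another classical objective is the sum of the cluster radii~\cite{CP}. Blanchard and Schabanel~\cite{BS} combined it with this model, which yields the (metric) \textsc{Dynamic Sum-Radii Clustering} problem, or \textsc{DSRC}. The input consists of a set $F$ of facilities, a set $X$ of $n$ clients, metrics $d_1,\dots,d_T$ on $F\cup X$, opening costs $f_{i,t}\ge0$, and a changing cost $g\ge 0$. Distinct points may have distance zero. We seek assignments $\sigma_1,\dots,\sigma_T:X\to F$ that minimize
\[
\sum_{t=1}^T\ \sum_{i\in\sigma_t(X)}\Big(f_{i,t}+\max_{j:\sigma_t(j)=i}d_t(i,j)\Big)
+g\cdot\big|\{(j,t):t<T,\ \sigma_t(j)\ne\sigma_{t+1}(j)\}\big|.
\]
We write $g=\infty$ if changes are forbidden, so that one clustering must serve for all $T$ metrics.

The best-known ratio for \textsc{DSRC} is $O(\log n)$, even for $g=\infty$~\cite{BS}. That algorithm does not use the triangle inequality, and without the triangle inequality its ratio is optimal. For metrics there is reason to expect a constant, since one is known for $T=1$~\cite{CP} and for the sum of distances~\cite{ANS}. However, Blanchard and Schabanel showed that the approach of~\cite{ANS} does not give a constant for radii. This left open whether any polynomial time algorithm does.

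\subsection{Our contribution.}

We prove that no such algorithm exists unless $\mathsf P=\mathsf{NP}$. Thus, in evolving metrics, the sum of radii is harder to approximate than the sum of distances. We also give a constant-factor approximation for $g=\infty$ and an $O(\log T)$-approximation in general; see Table~\ref{tab}. Since $g=0$ amounts to $T$ separate instances, both extreme values of $g$ admit a constant ratio. We do not determine how fast the best possible ratio grows for the values in between.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cc|c|}
\hline
\textsc{DSRC} & \multicolumn{2}{c|}{approximation ratio} & $\mathsf{NP}$-hardness\\
\hline
arbitrary $g$ & {\boldmath$O(\log T)$} & ($O(\log n)$~\cite{BS}) & \textbf{every constant}\\
\hline
$g=\infty$ & {\boldmath$O(1)$} & ($O(\log n)$~\cite{BS}) & \\
\hline
\end{tabular}
\caption{\label{tab}New results in bold and earlier ratios in parentheses.}
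\end{table}

First, we present the hardness result. We start with a problem in which each variable picks a label from a list, and we pay for the number of distinct labels in a random group of variables. A single time step can measure this number: we move the clients of the group away from all other points. The obstacle is to enforce the lists. If two lists overlap, then the triangle inequality lets each of the two clients use the list of the other.

We overcome this in two steps. We show that the lists can be assumed to be subtrees of one tree of constant size. For this we use the interior point fingerprinting codes that Bun, Nissim, Stemmer, and Vadhan~\cite{BNSV} designed for lower bounds in differential privacy. Then we enforce the subtrees one level at a time. While a level is checked, the clients with larger subtrees are parked elsewhere. We choose the frequencies of the checks such that parking is cheap and evading one's own checks is expensive.

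Then we present our algorithms. The usual rounding for radii selects disjoint balls and enlarges them. It fails for many metrics, since each ball that we absorb may increase the radius in a different time step. Buchem, Ettmayr, Rosado, and Wiese~\cite{BERW} showed, for one metric, that a whole connected component of balls can be served by a single cluster instead. We use a fractional form of this technique. We raise a connectivity threshold, which splits the clients into smaller and smaller well-connected parts, and we open one cluster per part. The main work is to bound the expected total diameter of the parts for a random threshold, although one set of the fractional solution may hold many parts together.

\subsection{Other related work.}

For a single metric and at most $k$ clusters, Charikar and Panigrahy~\cite{CP} gave a constant-factor approximation for the sum of radii, and a PTAS was announced recently~\cite{PTAS}. Henzinger, Leniowski, and Mathieu~\cite{HLM} maintain a solution under insertions and deletions of clients in a fixed metric. Chakrabarty, Conroy, and Sarkar~\cite{CCS} select one set of $k$ centers for several metrics, where clients change their centers for free.

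If a facility is paid for once and is then available in all time steps, Eisenstat et al.~\cite{EMS} proved $\Omega(\log T)$-hardness by encoding set cover in the opening costs. This argument does not apply when opening costs are paid per time step, as in \textsc{DSRC}. The number of distinct labels in a group is a coverage cost, so our intermediate problems are related to submodular facility location; see~\cite{ENN} for its approximability.

\section{Hardness of approximation within any constant.}

In this section we prove our lower bound, via the following problem.

\begin{defn}
A \emph{labeling instance} $I$ consists of a set of labels, a set of variables $v$ with non-empty lists $S_v$ of labels, and an explicitly given rational probability distribution over sets $A$ of variables, called \emph{groups}. Its \emph{width} is the largest size of a group. A \emph{labeling} $\lambda$ selects $\lambda(v)\in S_v$ for each $v$, and $\val(I):=\min_\lambda\E_A|\lambda(A)|$.

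We call $I$ a \emph{prefix instance} if the label set is $[b]^h$ and each list $S_v$ consists of all strings that start with some given string $P_v$.
\end{defn}

In Subsection~\ref{sub:lists} we show that this problem is hard for a constant number of labels.

\begin{lem}\label{lem:lists}
For every integer $K\ge2$ there are constants $N,a$ such that, for labeling instances $I$ with label set $[N]$ and width at most $a$, it is $\mathsf{NP}$-hard to distinguish $\val(I)\le9$ from $\val(I)\ge K/4$.
\end{lem}

In Subsection~\ref{sub:prefix} we replace arbitrary lists by prefixes.

\begin{lem}\label{lem:prefix}
For all $N,a$ there are constants $b,h$ such that the following holds. Given an instance $I$ with label set $[N]$ and width at most $a$, in polynomial time we can construct a prefix instance $I'$ with label set $[b]^h$, width at most $a$, and $\val(I)-1\le\val(I')\le\val(I)$.
\end{lem}

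In Subsection~\ref{sub:time} we express prefixes by evolving metrics.

\begin{lem}\label{lem:time}
Fix $a,b,h$. Given a prefix instance $I'$ with label set $[b]^h$ and width at most $a$, in polynomial time we can construct an instance of \textsc{DSRC} whose optimal cost satisfies $|\OPT-\val(I')|\le1$. All its opening costs are zero, and each of its metrics has only one non-zero distance.
\end{lem}

Together, the lemmas show that it is $\mathsf{NP}$-hard to distinguish $\OPT\le10$ from $\OPT\ge K/4-2$. Since $K$ is arbitrary, we obtain our main result.

\begin{thm}\label{thm:hard}
For every constant $c$, it is $\mathsf{NP}$-hard to approximate metric \textsc{Dynamic Sum-Radii Clustering} within a factor of $c$, even if all opening costs are zero.
\end{thm}

Zero distances are not essential. Adding $1/(|F|T)$ to all distances between distinct points changes the cost of any solution by at most $1$.

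\subsection{Hardness for arbitrary lists.}\label{sub:lists}

We use two known theorems. A \emph{2-to-1 game} is a bipartite multigraph in which each edge $e=(u,u')$ has a map $\pi_e:\Sigma\to\Sigma'$ under which every element has at most two preimages. Its value is the largest fraction of edges with $\pi_e(\alpha_u)=\beta_{u'}$, over all choices of answers $\alpha_u\in\Sigma$ for the left vertices and $\beta_{u'}\in\Sigma'$ for the right vertices.

\begin{thm}[\cite{DKKMS,KMS}]\label{thm:games}
For every $\xi>0$ there are alphabets $\Sigma,\Sigma'$ for which it is $\mathsf{NP}$-hard to distinguish 2-to-1 games of value at least $1-\xi$ from those of value at most $\xi$.
\end{thm}

The \emph{total influence} of a function $H$ on a product space is $\sum_\alpha\E[\Var_\alpha H]$, where $\Var_\alpha$ is the variance over coordinate $\alpha$ with the other coordinates fixed.

\begin{thm}[Friedgut~\cite{Fri}; see {\cite[Section 10.3]{OD}} for this version]\label{thm:junta}
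For all $\delta,\eta,\kappa>0$ there is an integer $J$ with the following property. Let $(\Omega,\mu)$ be a finite probability space in which each outcome has probability at least $\delta$. Every $\{0,1\}$-valued function on a finite power of $(\Omega,\mu)$ with total influence at most $\kappa$ agrees with probability at least $1-\eta$ with a $\{0,1\}$-valued function of at most $J$ coordinates.
\end{thm}

Our reduction combines a gadget of constant size with long codes, in the manner of~\cite{MNRS,EVW}. The use of Russo's formula together with Theorem~\ref{thm:junta} goes back to Dinur and Safra~\cite{DS}.

We start with the gadget. Let $m:=4K2^K$, $q:=8m^2$, and $N:=2q$. A \emph{transversal} of a perfect matching $M$ on $[N]$ is a set with exactly one element from each pair of $M$. Any single pair hits all transversals. However, a rule that sees only the transversal needs many elements.

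\begin{lem}\label{lem:choice}
Fix an element $y(S)\in S$ for each $S\subseteq[N]$ of size $q$. Let $M$ be a uniformly random perfect matching, and let $S_1,\dots,S_m$ be independent uniformly random transversals of $M$. With probability at least $1/2$, there are at least $K$ distinct elements among $y(S_1),\dots,y(S_m)$.
\end{lem}
\begin{proof}
Let $Y_j:=\{y(S_1),\dots,y(S_j)\}$. We first bound the probability that $Y_m$ contains a pair of $M$. Fix $j\ne k$ and condition on $S_j,S_k$. Then $M$ is uniform among the matchings that match $S_j\setminus S_k$ to $S_k\setminus S_j$, and $S_j\cap S_k$ to $[N]\setminus(S_j\cup S_k)$. Let $Z:=|S_j\setminus S_k|$. The elements $y(S_j),y(S_k)$ can be matched only if they lie in $S_j\setminus S_k$ and $S_k\setminus S_j$, and then they are matched with probability $1/Z\le2/(Z+1)$. Since $Z$ is binomial with parameters $q$ and $1/2$, we have $\E[2/(Z+1)]\le4/q$. So $Y_m$ contains a pair with probability at most $2m^2/q=1/4$.

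Call step $j$ \emph{good} if $Y_{j-1}$ contains a pair of $M$, or $|Y_{j-1}|\ge K$, or $S_j\cap Y_{j-1}=\emptyset$. Given $M$ and the earlier steps, step $j$ is good with probability at least $2^{-K}$. Hence the number of good steps dominates a binomial variable with mean $4K$. By Chebyshev's inequality, it is below $K$ with probability at most $4K/(3K)^2\le1/4$. Finally, if $Y_m$ contains no pair, then each good step adds a new element until there are $K$ of them.
\end{proof}

\paragraph{The instance.}
Let $\eta:=1/(160q^2m)$, and choose an integer $D$ with $(1-\frac1{2q})^D\le\frac1{8m}$. Take $J$ from Theorem~\ref{thm:junta} for $\delta=1/(2q)$, $\eta$, and $\kappa=2q/\eta$. Consider a game from Theorem~\ref{thm:games} with
\[
\xi:=\min\{1/(ND),\ \eta/(qJ)^2\}.
\]
We call the elements of $\Sigma'\times\{1,2\}$ \emph{slots}. For each edge $e$, fix an injection $\iota_e$ from $\Sigma$ to the slots whose first component is $\pi_e$.

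There is a variable $(u,S,c)$ with list $S$ for each left vertex $u$, each $S\subseteq[N]$ of size $q$, and each $c:\Sigma\to S$. We draw a group $A$ as follows.
\begin{enumerate}[noitemsep]
\item Draw a right vertex $u'$ with probability proportional to its degree, and $D$ independent uniformly random edges $e_k=(u_k,u')$ at $u'$.
\item Draw a uniformly random perfect matching $M$ on $[N]$ and a uniformly random $p\in[\frac1{2q},\frac1q]$.
\item Independently for each slot $s$, let $\omega(s):=[N]$ with probability $p$. Otherwise let $\omega(s)$ be a uniformly random pair of $M$.
\item Let $A$ consist of all $(u_k,S,c)$ such that $k\in[D]$, $S$ is a transversal of $M$, and $c(\alpha)\in\omega(\iota_{e_k}(\alpha))$ for all $\alpha\in\Sigma$.
\end{enumerate}
The width is at most the constant $a:=D2^qq^{|\Sigma|}$. There are polynomially many groups. Their probabilities are integrals of polynomials in $p$, so they are rational and computable in polynomial time.

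\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Suppose that answers $\alpha_u,\beta_{u'}$ satisfy a fraction $1-\xi$ of the edges. Define $\lambda(u,S,c):=c(\alpha_u)$. If $e_1,\dots,e_D$ are satisfied, then $\lambda(A)\subseteq\omega(\beta_{u'},1)\cup\omega(\beta_{u'},2)$. Each of these two sets has expected size at most $2+N/q=4$. Thus $\E|\lambda(A)|\le8+D\xi N\le9$.

Suppose now that the game has value at most $\xi$, and let $\lambda$ be any labeling. Let $y(u',S)\in S$ be a most likely value of $\lambda(u,S,c)$ for a random edge $(u,u')$ at $u'$ and a uniformly random $c$. It has probability at least $1/q$. We claim that for every $M$ and every transversal $S$ of $M$,
\begin{equation}\label{eq:hit}
\Pr\big[y(u',S)\notin\lambda(A)\mid M\big]\le\frac1{4m}.
\end{equation}
This suffices. Indeed, draw $m$ independent random transversals of $M$ and apply Lemma~\ref{lem:choice} to $y(u',\cdot)$ for each $u'$. By a union bound, $|\lambda(A)|\ge K$ with probability at least $1/4$.

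To prove~\eqref{eq:hit}, fix $M$ and $S$. For a left vertex $u$ and $y\in S$, define $H_{u,y}:(S\cup\{*\})^\Sigma\to\{0,1\}$ as follows: $H_{u,y}(z)=1$ if the stars of $z$ can be replaced by elements of $S$ such that the resulting $c$ has $\lambda(u,S,c)=y$. Let $\mu_p$ be the product distribution in which each coordinate is a star with probability $p$, and otherwise uniform in $S$. Each symbol has probability at least $1/(2q)$.

Turning a coordinate into a star never decreases $H=H_{u,y}$. Hence, with the other coordinates fixed, $\Var_\alpha H\le H(z^{\alpha\to*})-\E_{i\in S}H(z^{\alpha\to i})$. The total influence of $H$ under $\mu_p$ is therefore at most
\[
\sum_{\alpha\in\Sigma}\E_{z\sim\mu_p}\Big[H(z^{\alpha\to*})-\E_{i\in S}H(z^{\alpha\to i})\Big]=\frac{d}{dp}\,\E_{\mu_p}H .
\]
The average of this derivative over $p\in[\frac1{2q},\frac1q]$ is at most $2q$. So the total influence exceeds $2q/\eta$ with probability at most $\eta$ over $p$. Let $G_{u,y,p}$ be a $\{0,1\}$-valued function of at most $J$ coordinates that is closest to $H_{u,y}$ under $\mu_p$. Theorem~\ref{thm:junta} gives
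\begin{equation}\label{eq:err}
\E_p\Pr_{\mu_p}[G_{u,y,p}\ne H_{u,y}]\le2\eta\qquad\text{for all }u,y.
\end{equation}

Let $\Lambda_{u,p}\subseteq\Sigma$ be the set of the at most $qJ$ coordinates used by the functions $G_{u,y,p}$ with $y\in S$. Say that two edges $e=(u,u')$ and $\bar e=(\bar u,u')$ \emph{collide} if $\pi_e(\Lambda_{u,p})\cap\pi_{\bar e}(\Lambda_{\bar u,p})\ne\emptyset$. For each $p$, two independent random edges at the random vertex $u'$ collide with probability at most $(qJ)^2\xi\le\eta$. To see this, let each $u$ answer with a random element of $\Lambda_{u,p}$. Let each $u'$ draw a random edge $\bar e=(\bar u,u')$ and answer with the image under $\pi_{\bar e}$ of a random element of $\Lambda_{\bar u,p}$. (If a set is empty, the answer is arbitrary.) The expected fraction of satisfied edges is at least the collision probability divided by $(qJ)^2$, and it is at most $\xi$.

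For an edge $e$, define the string $z_e$ by $z_e(\alpha):=*$ if $\omega(\iota_e(\alpha))=[N]$, and otherwise as the element of $S$ in the pair $\omega(\iota_e(\alpha))$. Since $\iota_e$ is injective, $z_e$ has distribution $\mu_p$. Put $y:=y(u',S)$ and
\[
\rho:=\E_{e=(u,u')}\,H_{u,y}(z_e),
\]
where we average over the edges at $u'$. This is a function of $u'$, $p$, and $\omega$. Filling the stars of $z_e$ at random gives a uniformly random $c$, so $\E_\omega\rho\ge1/q$.

The variance of $\rho$ over $\omega$ is the average covariance of $H_{u,y}(z_e)$ and $H_{\bar u,y}(z_{\bar e})$, over two independent edges at $u'$. If these edges do not collide, then $G_{u,y,p}(z_e)$ and $G_{\bar u,y,p}(z_{\bar e})$ depend on disjoint sets of slots and are independent. In that case the covariance is at most the sum of the two approximation errors. Otherwise it is at most $1$. As $y$ does not depend on $p$, inequality~\eqref{eq:err} yields $\E_{u',p}\Var_\omega\rho\le5\eta$. By Chebyshev's inequality,
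\[
\Pr[\rho<1/(2q)]\le20q^2\eta=1/(8m).
\]
If $H_{u_k,y}(z_{e_k})=1$ for some $k$, then $y\in\lambda(A)$. Given $u',p,\omega$ with $\rho\ge1/(2q)$, there is no such $k$ with probability $(1-\rho)^D\le1/(8m)$. This proves~\eqref{eq:hit}.
\end{proof}

\subsection{Replacing lists by prefixes.}\label{sub:prefix}

We encode the labels by random strings. A variable knows only the strings of the labels in its own list, and we want to trace any string that it may select to one of these labels. The recursive construction below is due to Bun et al.~\cite{BNSV}. We include a proof for the form that we need.

\begin{lem}\label{lem:code}
For all $N\ge1$ and $b\ge2$ there are an integer $h$ and a rational distribution over tuples $(x_1,\dots,x_N,\Tr)$, with $x_i\in[b]^h$ and $\Tr:[b]^h\to[N]\cup\{\bot\}$, such that
\begin{enumerate}[noitemsep]
\item $\Tr(y)\ne\bot$ whenever $y$ starts with the longest common prefix of $x_1,\dots,x_N$, and
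\item if $S\subseteq[N]$ and $y\in[b]^h$ is a function of $(x_i)_{i\in S}$, then $\Pr[\Tr(y)\in[N]\setminus S]\le N/b$.
\end{enumerate}
\end{lem}
\begin{proof}
For $N=1$, let $h=1$, let $x_1$ be uniform, and set $\Tr(x_1)=1$ and $\Tr(y)=\bot$ for $y\ne x_1$.

Suppose that we have $(x,\Tr)$ for $N$. Identify $[b]^h$ with $\{1,\dots,b^h\}$ in lexicographic order. By the first property, $\Tr(z)\ne\bot$ if $\min_ix_i\le z\le\max_ix_i$. Let $h':=b^h+1$, and draw $x'_{N+1}\in[b]^{h'}$ uniformly and independently. For $i\le N$, obtain $x'_i$ from $x'_{N+1}$ by keeping the first $x_i$ digits and setting all others to $1$. For $y\in[b]^{h'}$, let $z(y)$ be the length of the longest common prefix of $y$ and $x'_{N+1}$, and define
\[
\Tr'(y):=\begin{cases}\bot&\text{if }z(y)<\min_ix_i,\\ N+1&\text{if }z(y)>\max_ix_i,\\ \Tr(z(y))&\text{otherwise.}\end{cases}
\]
All new strings share their first $\min_ix_i$ digits, which gives the first property.

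Let $S\subseteq[N+1]$ and let $y$ be a function of $(x'_i)_{i\in S}$. For each fixed $x'_{N+1}$, the number $z(y)$, truncated to the range $\{1,\dots,b^h\}$, is a function of $(x_i)_{i\in S\cap[N]}$. By induction, $\Pr[\Tr'(y)\in[N]\setminus S]\le N/b$. If $N+1\notin S$, then for fixed $x$ the string $y$ depends only on the first $\max_ix_i$ digits of $x'_{N+1}$. The event $\Tr'(y)=N+1$ requires $y$ to match the next digit, so it has probability at most $1/b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prefix}]
Apply Lemma~\ref{lem:code} with $b:=2aN$. For a variable $v$ of $I$ and an outcome $x$, write $v^x:=(v,(x_i)_{i\in S_v})$. These tuples are the variables of $I'$. The prefix of $v^x$ is the longest common prefix of the strings $x_i$ with $i\in S_v$. To draw a group, draw $A$ and $x$ independently and take $A^x:=\{v^x:v\in A\}$. The size of the instance grows by a constant factor.

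A labeling $\lambda$ of $I$ gives the labeling $v^x\mapsto x_{\lambda(v)}$ of $I'$, so $\val(I')\le\val(I)$. Conversely, let $\lambda'$ be a labeling of $I'$. Draw $(x,\Tr)$ and put $i(v):=\Tr(\lambda'(v^x))$. By Lemma~\ref{lem:code}, $i(v)\ne\bot$ and $\Pr[i(v)\notin S_v]\le N/b$. Let $\lambda(v):=i(v)$ if $i(v)\in S_v$, and otherwise choose $\lambda(v)\in S_v$ arbitrarily. Then
\[
|\lambda(A)|\le|\lambda'(A^x)|+|\{v\in A:i(v)\notin S_v\}|.
\]
Taking expectations gives $\val(I)\le\E|\lambda'(A^x)|+aN/b\le\E|\lambda'(A^x)|+1$.
\end{proof}

\subsection{Enforcing prefixes over time.}\label{sub:time}

Suppose that $I'$ has $Q$ variables. Let $k_v$ be the length of $P_v$ and let $\nu_v:=\Pr[v\in A]$. We may assume that $\nu_v>0$ for all $v$. Put $n_v:=\lceil Q\nu_v\rceil$. Then $\sum_v\nu_v\le a$ and $\sum_vn_v\le Q(a+1)$. We set
\[
B:=a+2(a+1)^2,\qquad R:=B^h,\qquad g:=\frac{B}{2RQ(a+1)}.
\]
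The facilities are the strings in $[b]^h$ and one \emph{parking facility}, all with opening cost zero. For each variable $v$ there are $n_vB^{k_v}$ clients, which are always at the same location. Each metric is given by a partition of the points into blocks and a number $\Delta$. Distances are $0$ within a block and $\Delta$ between blocks. There are two types of time steps.
\begin{itemize}[noitemsep]
\item A \emph{query} for a group $A$ has $\Delta=\Pr[A]/R$. One block consists of the clients of the variables in $A$. The other block contains all remaining points.
\item A \emph{check} of level $k\in\{0,\dots,h\}$ has $\Delta=a+2$. For each $P\in[b]^k$ there is a block with the facilities that start with $P$ and the clients of the variables $v$ for which $P_v$ starts with $P$. One more block contains the parking facility and the clients with $k_v<k$.
\end{itemize}
Time consists of rounds $r=0,\dots,R-1$. Round $r$ starts with one check, whose level is the largest $k\le h$ such that $B^k$ divides $r$. It continues with one query for each group. Since $B$ and $R$ are constants, the instance has polynomial size.

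\begin{proof}[Proof of Lemma~\ref{lem:time}]
Let $\lambda$ be an optimal labeling. Assign the clients of $v$ to the parking facility during checks of level larger than $k_v$, and to $\lambda(v)$ at all other times. The checks cost nothing, and the queries cost $\val(I')$ in total. Each client of $v$ is parked at most $R/B^{k_v+1}$ times. Hence the changes cost at most $g\cdot(2R/B)\sum_vn_v\le1$. Thus $\OPT\le\val(I')+1\le a+1$.

Conversely, consider an optimal solution. It never assigns a client to another block during a check, since this would cost $a+2$. We may assume that all clients of a variable $v$ behave identically, since they can all copy the one with the fewest changes at no extra cost. Let $s_v$ be this number of changes. Then $g\sum_vn_vB^{k_v}s_v\le a+1$.

Call $v$ \emph{settled} in a round if its clients use a single facility throughout the round and this facility starts with $P_v$. Split the rounds into consecutive runs of $B^{k_v}$ rounds. All but at most a fraction $1/B$ of the runs start with a check of level exactly $k_v$. If the clients of $v$ make no change within such a run, then $v$ is settled in all its rounds. So $v$ is unsettled in at most a fraction $1/B+s_vB^{k_v}/R$ of the rounds. For a uniformly random round and a random group, the expected number of unsettled variables in the group is therefore at most
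\[
\sum_v\nu_v\Big(\frac1B+\frac{s_vB^{k_v}}R\Big)\le\frac aB+\frac{a+1}{gQR}=\frac{a+2(a+1)^2}{B}=1 .
\]
For each round $r$, define a labeling $\lambda_r$ that gives each settled variable its facility and each other variable an arbitrary label from its list. In the query for $A$, every facility that serves a client of $A$ has radius $\Pr[A]/R$. The number of such facilities is at least $|\lambda_r(A)|$ minus the number of unsettled variables in $A$. Summing over all rounds and groups gives $\OPT\ge\val(I')-1$.
\end{proof}

\section{$O(1)$-approximation algorithm without changes.}\label{sec:alg}

In this section we present our algorithm for $g=\infty$, together with its extension to arbitrary $g$. We use the LP-relaxation below, as in~\cite{BS}. The variable $y_{i,r,t}$ says that $i$ is open with radius $r\in\{d_t(i,j):j\in X\}$ at time $t$, the variable $x_{i,j,t}$ that $j$ is assigned to $i$, and $z_{i,j,t}$ that $j$ leaves $i$ after step $t$. All variables are non-negative, and for $g=\infty$ we fix $z=0$ and omit its term.
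\begin{alignat*}{2}
(P)\qquad\min\ \sum_{i,r,t}(f_{i,t}+r)\,y_{i,r,t}&+g\sum_{i,j,t}z_{i,j,t}\\
\text{s.t.}\quad\textstyle\sum_ix_{i,j,t}&=1&&\forall j,t\\
\textstyle\sum_{r\ge d_t(i,j)}y_{i,r,t}&\ge x_{i,j,t}&&\forall i,j,t\\
z_{i,j,t}&\ge x_{i,j,t}-x_{i,j,t+1}\qquad&&\forall i,j,\ t<T
\end{alignat*}

A \emph{weighted cover} of a set $X'\subseteq X$ is a finite collection $\calS$ of non-empty subsets of $X'$, possibly with repetitions, with weights $w_S>0$ such that each client of $X'$ lies in sets of total weight at least $1$. For $Y\subseteq X'$, let $w(Y)$ be the total weight of the sets that intersect $Y$. We want to replace $\calS$ by a \emph{laminar} family, in which any two members are nested or disjoint.

\begin{defn}
Let $\calL$ be a laminar family of non-empty subsets of $X'$ that contains $X'$ and all singletons, with weights $\ell_U\ge0$. Let $\ell(Y)$ be the total weight of the members that intersect $Y$. We call $(\calL,\ell)$ a \emph{tight family} for $(\calS,w)$ if
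\begin{enumerate}[label=\normalfont L\arabic*.,noitemsep,leftmargin=1.5cm]
\item $\ell(Y)\le w(Y)$ for all $Y\subseteq X'$, and
\item $\ell(U)=w(U)$ for all $U\in\calL$.
\end{enumerate}
\end{defn}

We construct such a family in Subsection~\ref{sub:tight}, without looking at the metrics.

\begin{lem}\label{lem:tight}
For any weighted cover we can compute a tight family in polynomial time.
\end{lem}

The next lemma is the core of the analysis. We prove it in Appendix~\ref{apx:diam}, without optimizing the constant.

\begin{lem}\label{lem:diam}
If $(\calL,\ell)$ is a tight family for $(\calS,w)$, then for every metric on $X'$,
\[
\sum_{U\in\calL}\ell_U\,\diam(U)\le3200\sum_{S\in\calS}w_S\,\diam(S).
\]
\end{lem}

In Subsection~\ref{sub:round} we use the two lemmas to round $(P)$, which gives the following theorem.

\begin{thm}\label{thm:alg}
There is a deterministic polynomial time $O(1)$-approximation algorithm for metric \textsc{Dynamic Sum-Radii Clustering} with $g=\infty$, and an $O(1+\log T)$-approximation algorithm for arbitrary $g$.
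\end{thm}

\subsection{Computing a tight family.}\label{sub:tight}

For $W\subseteq X'$ with $|W|\ge2$, define the \emph{strength}
\[
\tau(W):=\min_{\mathcal P}\frac{\sum_{U\in\mathcal P}w(U)-w(W)}{|\mathcal P|-1}\ \ge0,
\]
where $\mathcal P$ ranges over the partitions of $W$ into at least two parts. Let $\tau(\{j\}):=w(\{j\})$. The function $w(\cdot)$ is submodular, and $\tau(W)$ is the first critical value of its principal lattice of partitions on $W$. Hence a minimizing partition can be computed in polynomial time~\cite{Nar}; see also~\cite{NKI}.

We start with $X'$ and split each set recursively by a minimizing partition, until we reach singletons. Let $\calL$ consist of all sets that occur. Put $\ell_{X'}:=\tau(X')$, and $\ell_U:=\tau(U)-\tau(W)$ if $U$ is a part of $W$.

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
We first check that $\ell_U\ge0$ for a part $U$ of $W$. If $|U|\ge2$ and $\tau(U)<\tau(W)$, then splitting $U$ as well would give a partition of $W$ with a smaller ratio. If $U=\{j\}$, then the partition $\{U,W\setminus U\}$ shows that $\tau(W)\le w(U)=\tau(U)$.

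By construction, the members containing a member $W$ have total weight $\tau(W)$. We show by induction on $W\in\calL$ that $\ell(Y)\le w(Y)$ for all non-empty $Y\subseteq W$, with equality for $Y=W$. This is clear for singletons. Otherwise, let $U_1,\dots,U_k$ be the parts of $W$ that intersect $Y$. Then
\[
\sum_{s=1}^kw(Y\cap U_s)-w(Y)\le\sum_{s=1}^kw(U_s)-w(U_1\cup\dots\cup U_k)\le(k-1)\,\tau(W).
\]
For the first inequality, note that a set $S$ that intersects $k'$ of the $k$ pieces contributes $w_S\max\{k'-1,0\}$, and $k'$ can only grow when the pieces grow. The second inequality is an equality if $U_1,\dots,U_k$ are all parts of $W$. Otherwise it holds since merging them cannot give a partition of $W$ with a smaller ratio.

On the other hand, $\sum_s\ell(Y\cap U_s)-\ell(Y)=(k-1)\tau(W)$. The induction hypothesis now gives $\ell(Y)\le w(Y)$. For $Y=W$ all inequalities are equalities.
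\end{proof}

\subsection{Computing the assignments.}\label{sub:round}

We first distribute the weight of $\calS$ among the members of a tight family.

\begin{lem}\label{lem:own}
After splitting sets of $\calS$ into copies of the same total weight, we can allocate each $S\in\calS$ to a member of $\calL$ that it intersects, such that each member $U$ receives weight exactly $\ell_U$.
\end{lem}
\begin{proof}
For any subfamily of $\calL$ with union $Y$, its total weight is at most $\ell(Y)\le w(Y)$. By the fractional version of Hall's theorem, each $U$ can receive weight $\ell_U$. Nothing is left over, since $\ell(X')=w(X')$.
\end{proof}

For a time interval $I$, let $\cost_I(i,S):=\sum_{t\in I}(f_{i,t}+\max_{j\in S}d_t(i,j))$ be the cost of serving $S$ by $i$ throughout $I$.

\begin{lem}\label{lem:static}
Given a weighted cover of $X'$ and a facility $i_S$ for each $S\in\calS$, in polynomial time we can compute one assignment of $X'$ whose cost during $I$ is at most $6401\sum_Sw_S\,\cost_I(i_S,S)$.
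\end{lem}
\begin{proof}
Compute a tight family and let $\theta_U:=\sum_{U'\supsetneq U}\ell_{U'}$. For each $\theta\in[0,1)$, the members with $\theta_U\le\theta<\theta_U+\ell_U$ partition $X'$, because $\ell(\{j\})=w(\{j\})\ge1$ for all $j$. We serve each part by its cheapest facility. If several parts use the same facility, the cost can only decrease. There are polynomially many such partitions, and we return the best one.

For a uniformly random $\theta$, a member $U$ is a part with probability at most $\ell_U$. If $S$ is allocated to $U$, then $\cost_I(i_S,U)\le\cost_I(i_S,S)+\sum_{t\in I}\diam_t(U)$ by the triangle inequality. By Lemma~\ref{lem:own}, the expected cost is thus at most
\[
\sum_Sw_S\,\cost_I(i_S,S)+\sum_{t\in I}\sum_U\ell_U\,\diam_t(U).
\]
Now apply Lemma~\ref{lem:diam} to each $d_t$ and use that $\sum_{t\in I}\diam_t(S)\le2\,\cost_I(i_S,S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
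Solve $(P)$. Halve the interval $\{1,\dots,T\}$ recursively, which gives a binary tree of intervals with at most $\lceil\log_2T\rceil+1$ levels. Let $x^I_{i,j}:=\min_{t\in I}x_{i,j,t}$. Using the criterion of~\cite{EMS}, we call $I$ \emph{stable} for $j$ if $\sum_ix^I_{i,j}\ge1/2$. Single time steps are stable, and so are subintervals of stable intervals. Let $X_I$ be the set of clients for which $I$ is a maximal stable interval of the tree. During $I$ we give each client of $X_I$ one facility, as follows.

For each facility $i$, take the non-empty sets of the form $\{j\in X_I:x^I_{i,j}>s\}$ with $s\ge0$. Give each such set $S$ the facility $i_S:=i$, and as its weight twice the length of the range of $s$ that produces it. This is a weighted cover of $X_I$. The weighted cost of the sets of facility $i$ at time $t\in I$ is
\[
2\int_0^\infty\max\{x^I_{i,j}:j\in X_I,\ f_{i,t}+d_t(i,j)>\rho\}\,d\rho\le2\sum_r(f_{i,t}+r)\,y_{i,r,t},
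\]
where an empty maximum is $0$. We apply Lemma~\ref{lem:static} to this cover. The intervals of one level are disjoint, so each level incurs opening and radius costs of at most $12802$ times the value of $(P)$.

If $g=\infty$, then $x_{i,j,t}$ does not depend on $t$. Only the root interval is used, and we are done.

In general, the number of changes of $j$ is at most the number of its maximal stable intervals minus one. This equals the number of intervals of the tree that are not stable for $j$. For each such interval $I$ with first step $t_0$,
\[
\sum_i\ \sum_{t:\,t,t+1\in I}z_{i,j,t}\ge\sum_i\big(x_{i,j,t_0}-x^I_{i,j}\big)>\frac12 .
\]
Hence each level contributes changing costs of at most twice the value of $(P)$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:diam}}\label{apx:diam}

We bound the diameter of a member by sweeping over it with a distance function and applying L1 to each resulting cut. A separate sweep for every member would charge a set of $\calS$ too often. Therefore, we start a new sweep only for a member that is very thin in the direction of the current one. The current sweep can then skip this member at a small fraction of the cost of the new sweep.

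Write $c_S:=\diam(S)$, $L_U:=\diam(U)$, and $C:=\sum_Sw_Sc_S$. Fix an allocation from Lemma~\ref{lem:own}. A member $W$ \emph{owns} $S$ if $S$ is allocated to a member $U\subseteq W$. So $W$ owns weight $\sum_{U\subseteq W}\ell_U$. A set that intersects $W$ and is not owned by $W$ is a \emph{guest} of $W$. By L2, the guests of $W$ have total weight
\[
\theta_W=\sum_{U\supsetneq W}\ell_U .
\]
A guest $S$ is \emph{short} if $c_S\le L_W/8$. Let $\gamma_W$ be the total weight of the short guests of $W$.

\paragraph{Selecting the sweeps.}
The \emph{class} of a member $U$ with $L_U>0$ is $\lfloor\log_2L_U\rfloor$. Such a member is a \emph{core} if no member strictly inside it has the same class. We mark some of the cores. For a marked core $W$, fix $u\in W$ with $\max_{j\in W}d(u,j)=L_W$ and let $\phi_W:=d(u,\cdot)$. For a non-empty set $Y$, its \emph{span} is the smallest interval containing $\phi_W(Y)$, and $\osc_W(Y)$ is the length of the span. Then $\osc_W(Y)\le\diam(Y)$, and the span of $W$ is $[0,L_W]$.

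We process the cores from the top down. For a core $U$, let $W$ be the smallest marked core that strictly contains it. We mark $U$ if there is no such $W$, or if $\osc_W(U)<L_U/16$.

The \emph{children} of a marked core $W$ are the maximal marked cores strictly inside it. Let $\calT_W$ be the family of members $U\subseteq W$ that are not contained in a child of $W$. Define
\[
\Gamma:=\sum_{W\text{ marked}}\ \sum_{U\in\calT_W}\ell_U\,\osc_W(U),\qquad
\Psi:=\sum_{W\text{ marked}}\gamma_WL_W .
\]

\begin{lem}\label{lem:sweep}
We have $\Gamma+\frac7{16}\Psi\le99\,C$.
\end{lem}
\begin{proof}
Fix a marked core $W$ and write $\phi:=\phi_W$. A child $A$ is \emph{active} at $s$ if $s$ is within distance $L_A/16$ of the span of $A$. Since $\osc_W(A)<L_A/16$, the child is active on an interval of length at most $3L_A/16$. Each $s$ in this interval is within distance $L_A/8$ of every point of $\phi(A)$.

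Fix $s\in[0,L_W)$, let $Z$ be the union of the active children, and put
\[
Y_1:=Z\cup\{j\in W:\phi(j)\le s\},\qquad Y_2:=Z\cup\{j\in W:\phi(j)>s\}.
\]
Both sets are non-empty, and their union is $W$. By L1 and L2,
\[
\ell(Y_1)+\ell(Y_2)-\ell(W)\le w(Y_1)+w(Y_2)-w(W).
\]
The left side is the weight of the members of $\calL$ that intersect both $Y_1$ and $Y_2$, and the right side is the same quantity for $\calS$. The left side counts the strict supersets of $W$, the members inside active children, and the members $U\in\calT_W$ that are \emph{cut} at $s$, meaning $\min\phi(U)\le s<\max\phi(U)$. The members inside active children have the same total weight as the sets owned by active children, which are counted on the right. We cancel these terms and obtain
\begin{equation}\label{eq:cut}
\theta_W+\sum_{U\in\calT_W\text{ cut at }s}\ell_U\ \le\sum_{A\text{ active at }s}\gamma_A+\sum_{S\in E_s}w_S .
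\end{equation}
Here $E_s$ consists of the sets that intersect both $Y_1$ and $Y_2$, are not owned by an active child, and are not short guests of an active child.

Let $S\in E_s$. If $S$ intersects no active child, then $s$ lies in the span of $S$. Otherwise $S$ is a guest of an active child $A$ with $L_A/8<c_S$. In both cases,
\begin{equation}\label{eq:near}
s\text{ is within distance }c_S\text{ of the span of }S.
\end{equation}
Let $e_W(S)$ be the measure of $\{s\in[0,L_W):S\in E_s\}$. Then $e_W(S)\le\min\{3c_S,L_W\}$, and $e_W(S)=0$ if $S$ does not intersect $W$. In particular, the guests of $W$ satisfy $\sum_Sw_Se_W(S)\le\theta_WL_W-\frac58\gamma_WL_W$. Integrating~\eqref{eq:cut} over $s$ therefore gives
\begin{equation}\label{eq:one}
\sum_{U\in\calT_W}\ell_U\,\osc_W(U)+\frac58\gamma_WL_W\ \le\ \frac3{16}\sum_{A\text{ child of }W}\gamma_AL_A+\sum_{S\text{ owned by }W}w_S\,e_W(S).
\end{equation}

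Now fix $S$. The marked cores that own $S$ form a chain $W_1\supsetneq\dots\supsetneq W_p$ in which each is a child of the previous one. We claim that $\sum_ke_{W_k}(S)\le99c_S$. Let $k$ be the first index with $e_{W_k}(S)>0$, if there is one. This term is at most $3c_S$.

If $k<p$, choose $s$ with $S\in E_s$ in the sweep of $W_k$. Since $W_{k+1}$ owns $S$, it is not active at $s$. By~\eqref{eq:near}, $s$ is within distance $2c_S$ of $\phi_{W_k}(j)$ for any $j\in S\cap W_{k+1}$. Hence $L_{W_{k+1}}<32c_S$. Nested cores have distinct classes, so
\[
\sum_{k'>k}e_{W_{k'}}(S)\le\sum_{k'>k}L_{W_{k'}}\le3L_{W_{k+1}}\le96c_S .
\]
This proves the claim. Each marked core is a child of at most one marked core, so summing~\eqref{eq:one} over all marked $W$ yields $\Gamma+\frac58\Psi\le\frac3{16}\Psi+99C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diam}]
For each member $U$ with $L_U>0$, choose a core $U^\circ\subseteq U$ of the same class. We distinguish three cases.

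\textbf{Case 1:} $U^\circ$ is not marked. Let $W$ be the smallest marked core containing $U^\circ$. Its class is larger than that of $U^\circ$, so $U\subsetneq W$. By the choice of $W$, no child of $W$ contains $U$. Thus $U\in\calT_W$ and $\osc_W(U)\ge\osc_W(U^\circ)\ge L_{U^\circ}/16\ge L_U/32$.

\textbf{Case 2:} $U^\circ$ is marked and $U=U^\circ$. Then $U\in\calT_U$ and $\osc_U(U)=L_U$.

The members in these two cases contribute at most $32\Gamma$ to $\sum_U\ell_UL_U$.

\textbf{Case 3:} $U^\circ$ is marked and $U\ne U^\circ$. Fix a class $i$. The marked cores of class $i$ are pairwise disjoint; let $Y$ be their union. The members of class $i$ in this case intersect $Y$ and lie in none of these cores. Apply L1 to $Y$, and cancel the weight of the members inside the cores against the weight that the cores own. Each remaining set $S$ is a guest of one of the cores, and it is either short or satisfies $c_S>2^i/8$. Hence these members have total weight at most
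\[
\sum_{W\text{ marked, of class }i}\gamma_W+\sum_{S:\,c_S>2^i/8}w_S .
\]
Their diameters are less than $2^{i+1}$, and $\sum_{i:2^i<8c_S}2^{i+1}\le32c_S$. Summing over $i$, the members in this case contribute at most $2\Psi+32C$.

Altogether, Lemma~\ref{lem:sweep} gives $\sum_U\ell_UL_U\le32\Gamma+2\Psi+32C\le32\cdot99\,C+32\,C=3200\,C$.
\end{proof}

\end{document}
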